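\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}

\begin{document}

\title{Locally connected covers of $K_{1,2,2,2}$ are not planar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negami's planar cover conjecture is equivalent to the assertion that $K_{1,2,2,2}$ has no finite planar cover. We prove this assertion for covers in which the vertices of degree six have connected neighborhoods, extending a theorem of Annor, Nikolayevsky and Payne. It follows from an Euler characteristic bound valid on every closed surface, proved using a signed graph attached to the embedding. The full conjecture is not settled here.
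\end{abstract}

\maketitle

\section{Introduction}

This paper concerns embeddings of covers of the complete multipartite graph $K=K_{1,2,2,2}$. All graphs are finite and simple. A {\it cover} of $K$ is a graph $G$ with a homomorphism $G\to K$ that is bijective on the neighborhood of each vertex.

One can view $K$ as an apex joined to the octahedron $O$, whose vertices $x,\bx,y,\by,z,\bz$ are adjacent unless they are antipodal. Call the vertices of $G$ above the apex {\it hubs}. When $G$ is embedded in a surface, call a hub {\it broken} if at most four of the six faces around it are triangles.

\vskip.1in
\noindent
{\bf Example.}
Triangulate the torus by $K_7$, with triangles $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$ for $i$ modulo $7$. Deleting the edges $16,25,34$ leaves an embedding of $K$ with apex $0$. The apex still lies on six triangles, so there are no broken hubs.
\vskip.1in

Negami \cite{Negami} conjectured that a connected graph has a planar cover exactly when it embeds in the projective plane. Work of Archdeacon, Fellows, Hlin\v{e}n\'y and Negami reduced this to showing that $K$ has no planar cover; see the survey \cite{Survey}. Such a cover would have an even number of sheets by Archdeacon and Richter \cite{AR}, and at least $14$ sheets by Annor, Nikolayevsky and Payne \cite{ANP1}. Rieck and Yamashita \cite{RY} showed that planar examples do exist if the map is only required to be surjective on neighborhoods.

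The closest earlier result is in \cite{ANP2}, where Annor, Nikolayevsky and Payne exclude planar covers in which every hub, together with its neighbors, spans a wheel. We do not prove Negami's conjecture. We do settle the larger case in which these neighborhoods are only assumed to be connected, as a consequence of the following inequality.

\begin{theorem}\label{main}
If a cover of $K_{1,2,2,2}$ is cellularly embedded in a closed surface $\Sigma$, then it has at least $\chi(\Sigma)$ broken hubs.
\end{theorem}

The example above attains equality. On the sphere, being broken turns out to be a property of the abstract graph.

\begin{theorem}\label{planar}
In any planar cover of $K_{1,2,2,2}$, at least two hubs have disconnected neighborhoods. In particular, no locally connected cover of $K_{1,2,2,2}$ is planar.
\end{theorem}

Section~\ref{review} fixes notation. Section~\ref{signs} uses the embedding to make the lift of $O$ a signed graph, in the sense of Zaslavsky \cite{Zaslavsky}, and describes its face boundaries.

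Sections~\ref{weights}, \ref{payments}, \ref{tame} carry out a discharging argument governed by these signs. Discharging was applied to other forbidden minors by Archdeacon \cite{Archdeacon} and Hlin\v{e}n\'y \cite{Hlineny}, and straight paths in the octahedron already play a role in \cite{ANP2}. Section~\ref{proofs} deduces the two theorems and shows where the argument stops short of the conjecture.

\section{Review of embedded covers}\label{review}

Fix a cover $G$ of $K$, cellularly embedded in $\Sigma$. Deleting the hubs leaves a $4$-regular cover $H$ of $O$. Each vertex of $H$ has a {\it label} in $O$, belonging to one of the three {\it axes} $\{x,\bx\}$, $\{y,\by\}$, $\{z,\bz\}$.

Until Section~\ref{proofs}, a {\it face} means a component of $\Sigma\setminus H$. A face containing no hub is a disc. Every face has $\chi(F)\le 1$, with equality only for discs. If $H$ has $V$ vertices then it has $2V$ edges, so
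\begin{equation}\label{euler}
\sum_F \chi(F)=V+\chi(\Sigma).
\end{equation}

Each vertex of $H$ has four {\it corners}, and each edge has two {\it sides}. Corners and sides alternate along the boundary of a face. The two corners joined by a side are its {\it ends}, and are {\it neighbors} of each other. At each vertex exactly one corner contains the edge to a hub; call it {\it marked}.

\begin{definition}
A corner is {\it straight} if its two edges lead to antipodal labels, and {\it bent} otherwise. A vertex is {\it ordinary} if its four corners are bent. Otherwise it is {\it twisted}, and its corners are alternately straight and bent. We also call a corner ordinary or twisted according to its vertex.
\end{definition}

\section{The signed graph of an embedded cover}\label{signs}

\subsection{Signs and octants}

Consider a side of an edge $uv$, and its end at $u$. We attach to this end a label $\tau$ on the axis that contains neither the label of $u$ nor that of $v$. If the corner is bent, let $\tau$ be the label to which its other edge leads. If it is straight, then the corner across $uv$ is bent, and we let $\tau$ be the antipode of the value attached there. In all cases, the two sides of $uv$ receive antipodal values at $u$.

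\begin{definition}
An edge, and each of its sides, is {\it positive} if $\tau$ takes the same value at both ends of a side, and {\it negative} otherwise. A negative side with two bent ends is a {\it flip}. A negative side with two ordinary ends is a {\it braid}.
\end{definition}

Thus a side with two bent ends is a flip exactly when the corners just before and just after it have antipodal labels. The other side of a braid is also a braid.

\begin{proposition}\label{parity}
If a boundary walk of a face has $s$ straight corners and $b$ negative sides, then $s$ and $b$ are even. If it visits all six labels, then $2s+b\ge 6$.
\end{proposition}

\begin{proof}
The sequence of axes is a closed walk on a $3$-cycle, reversing direction exactly at straight corners. Hence $s$ is even.

At each end of a side of $uv$, the labels of $u,v$ and the label $\tau$ choose a sign on each axis; call this choice the {\it octant}. As one follows the boundary,
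\begin{itemize}
\item a bent corner or a positive side preserves the octant,
\item a straight corner changes the signs on the two axes other than its own, and
\item a negative side changes the sign on the axis of $\tau$.
\end{itemize}
Each sign changes an even number of times, so $b$ is even. Each changes at least twice if all labels occur.
\end{proof}

\subsection{Small faces}

Call a face {\it small} if it contains no hub and has length at most $5$, and {\it large} otherwise. The boundary of a small face projects to a cycle of $O$, giving four possibilities up to symmetry.
\begin{itemize}
\item A {\it triangle} $x\,y\,z$ has three bent corners and three positive sides.
\item A {\it diamond} $x\,y\,\bx\,z$ has alternately bent and straight corners. Each straight corner has one positive and one negative side.
\item An {\it equator} $x\,y\,\bx\,\by$ has four straight corners. Call it {\it plain} if all its sides are positive.
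\item A {\it pentagon} $x\,y\,z\,\bx\,\by$ has two neighboring straight corners $\by,x$. Its {\it center} $z$ is joined by flips to its two {\it shoulders} $y,\bx$.
\end{itemize}
Among these, only a triangle has a positive side with two bent ends.

\subsection{Windows}

The six corners marked by an unbroken hub are consecutive along a face. Call them a {\it window} $p_1,\ldots,p_6$. Its {\it core} consists of $p_2,\ldots,p_5$ and the three sides between them. Up to symmetry and reversal, there are four types:
$$
\begin{array}{c|c|l}
\text{type}&\text{labels}&\text{the core contains}\\ \hline
\mathrm{I}&x\,y\,z\,\bx\,\by\,\bz&\text{three flips}\\
\mathrm{II}&x\,y\,z\,\bx\,\bz\,\by&\text{the flip }p_2p_3\text{ and the straight corner }p_4\\
\mathrm{III}&x\,y\,z\,\by\,\bz\,\bx&\text{the straight corners }p_3,p_4\text{ and a negative side}\\
\mathrm{IV}&x\,y\,\bx\,z\,\by\,\bz&\text{the straight corners }p_2,p_5\text{ and the flip }p_3p_4.
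\end{array}
$$
The negative side in type III exists because $p_3,p_4$ together preserve the sign on the $x$-axis, whereas this sign differs at $p_2$ and $p_5$.

\begin{definition}
A face containing hubs is {\it tame} if it is a disc and none of its hubs is broken. Otherwise it is {\it wild}.
\end{definition}

\section{Weights on corners}\label{weights}

We distribute a total weight of $6$ among the corners at each vertex.

\begin{definition}
At a twisted vertex, straight corners have weight $1$ and bent corners have weight $2$.

At an ordinary vertex whose marked corner is not on a braid, the marked corner has weight $0$ and the others have weight $2$.

At any other ordinary vertex, choose a braid at the marked corner. Give weight $1$ to the marked corner and to the corner across this braid. There is one exception: if the latter is the center of a pentagon whose two flips are both braids, give weight $1$ to the corner opposite the marked one instead. The two remaining corners have weight $2$.
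\end{definition}

\begin{proposition}\label{weightfacts}
These weights have the following properties.
\begin{enumerate}
\item[(i)] A corner of weight $0$ is marked and is not on a braid. A bent corner of weight $1$ is on a braid.
\item[(ii)] If two corners at an ordinary vertex share an edge whose sides are not braids, then one of them has weight $2$.
\item[(iii)] Triangles and diamonds have total weight $6$. Every pentagon has a bent corner of weight $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only the assertion about pentagons needs comment. We may assume that the three bent corners are ordinary and that the center has weight $1$. The center then received its weight through the exception, so one of its edges is shared with a pentagon centered at the same vertex.

Consider our pentagon's shoulder on this edge. It is unmarked and lies on just one braid. The corner across that braid is another shoulder, which is neither marked nor a center. Hence our shoulder has weight $2$.
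\end{proof}

Let each bent corner give half of its weight, its {\it share}, to each of its two sides. The sum of the shares on a side is its {\it load}. The {\it total} $T(F)$ of a face is the sum of its corner weights, that is, its number of straight corners plus the loads of its sides. By \eqref{euler},
\begin{equation}\label{curvature}
\sum_F\bigl(6\chi(F)-T(F)\bigr)=6\chi(\Sigma).
\end{equation}

\section{Payments between faces}\label{payments}

We now move weight between faces, preserving \eqref{curvature}. The aim is a final total of at least $0$ for wild faces, and at least $6$ for all others.

\subsection{Tips and ports}

Let $E$ be a plain equator. For a vertex $u$ of $E$, let $F_u$ be the face at the other straight corner of $u$. Call $u$ a {\it tip} if both its bent corners lie in triangles. The marked corner at a tip is the one in $F_u$, and its two sides are positive.

\begin{definition}
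The corner of $F_u$ at $u$ is a {\it port} if $F_u$ is tame, this corner is marked, both its sides are positive, and an edge of a triangle joins it to an unmarked neighbor. The port {\it points to} that neighbor.
\end{definition}

A port is an end of a window, so it points to exactly one corner. That corner is straight or ordinary, since it is adjacent to a bent corner of a triangle.

\begin{definition}
A corner at an ordinary vertex is {\it spare} if the opposite corner is marked and has two straight neighbors. The marked corner then has weight $0$, and the other three have weight $2$.
\end{definition}

Two heptagons need special treatment:
$$
A=x\,y\,z\,\bx\,\bz\,\by\,z,\qquad\qquad B=x\,y\,z\,\by\,\bz\,\bx\,z,
$$
where in both the first six corners form the window. In each, the only possible port is $p_6$, and $p_5$ is a bent corner between two straight ones. The unmarked corner is bent in $A$ and straight in $B$.

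\begin{definition}
A port is {\it idle} if its face is of type $B$, or if its face is of type $A$ and it does not point to a spare corner. All other ports are {\it active}.
\end{definition}

\subsection{The rules}

All conditions below refer to the initial weights and loads.

\vskip.05in
\noindent{\sf Rule 1.} A negative side of load less than $1$ receives $1$ from the other side of its edge.

\vskip.05in
By Proposition~\ref{weightfacts}(i), every flip has load at least $1$. So the receiving side has one straight end, and its other end is straight, or is ordinary of weight at most $1$. By Proposition~\ref{weightfacts}(ii), the paying side is a flip of load $2$.

\vskip.05in
\noindent{\sf Rule 2.} A side of a large face lying across an edge from a plain equator pays $1$ to the equator.

\vskip.05in
Such a side is positive and has two twisted bent ends, so its load is $2$.

\vskip.05in
\noindent{\sf Rule 3.} The face $F_u$ pays $1$ to the plain equator $E$ if its corner at $u$ is an active port, or if $u$ is a tip and $F_u$ is wild.

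\vskip.05in
The last rule replaces the payment of an idle port at a tip $u$ of $E$. Let $t$ be the vertex at the corner $p_5$ of the heptagon. It lies on a triangle $u\,w\,t$, where $uw$ is an edge of $E$. Two adjacent corners at $t$ are bent, so $t$ is ordinary, and the corner of $F_w$ at $t$ is spare. The four corners at $w$ lie in $E$, this triangle, $F_w$, and a fourth face $M$. Let $wm$ be the edge between the corners of $F_w$ and $M$.

\vskip.05in
\noindent{\sf Rule 4.} For each idle port at a tip, proceed as follows.
\begin{enumerate}
\item[(a)] Suppose $wm$ is positive and the marked corner at $w$ is the one in $F_w$. If $F_w$ is wild, it pays $E$ the share of $t$ on $tw$. If $F_w$ is tame, then it has an active port at $w$, which already pays by Rule 3.
\item[(b)] Suppose $wm$ is positive and the marked corner at $w$ is the one in $M$. Then $M$ pays $E$ the share of $w$ on $wm$.
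\item[(c)] Suppose $wm$ is negative and $F_w$ is not a diamond. Then $F_w$ pays $E$ the share of $t$ on $tw$.
\item[(d)] Suppose $F_w$ is a diamond, so that $wm$ is negative. Let $e$ be its other negative edge. If the side across $wm$ from the diamond has load $2$, it pays $1$ to $E$. Failing that, if the side across $e$ has load $2$, it pays $1$ to $E$. Failing both, the side of $M$ along $E$ pays a second unit to $E$.
\end{enumerate}
The shares in (a), (b), (c) all equal $1$. Call the last alternative in (d) a {\it double payment}.

\begin{proposition}\label{bookkeeping}
The payments have the following properties.
\begin{enumerate}
\item[(i)] A negative side pays at most once, and only if it has load $2$ and a twisted end. Its final load is at least $1$.
\item[(ii)] A flip with a spare end never pays.
\item[(iii)] In a double payment, the corner of $M$ at $w$ is marked, $wm$ is negative, and the corner of $M$ at $m$ is straight or lies on a braid.
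\item[(iv)] Every positive side has final load at least $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\sf Assertion (i).} The sides of a diamond have load $1$, so no side pays under both Rule 1 and Rule 4(d). A spare corner determines at most one idle port. Hence a diamond is used twice in Rule 4 only if both its bent corners are spare. In that event both uses take the first alternative of (d), on different edges.

{\sf Assertion (ii).} The corner across the flip from the spare end has weight $2$, which excludes Rule 1. It cannot lie in a diamond. Otherwise its other edge would lead to a straight corner of the diamond, and the marked corner would have a bent neighbor. This excludes Rule 4(d).

{\sf Assertion (iii).} The other three corners at $w$ lie in small faces, so are unmarked. If $m$ is twisted, its corner in $M$ is straight. Suppose $m$ is ordinary. If $e$ were incident to $t$, the side across it would have load $2$. So $e$ is incident to $m$, and both corners at $m$ adjacent to the diamond have weight less than $2$. They therefore have weight $1$ and lie on braids.

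{\sf Assertion (iv).} Each share named in Rule 4(a), (b), (c) determines its idle port, so is taken only once. Its side does not pay under Rule 2: in (a) and (c) it has a straight end, and in (b) it lies across from $F_w$, which is not an equator. Finally, an equator involved in a double payment has at most two tips. If it has two, they are adjacent, and both could be idle ports. We agree to apply Rule 4 to only one of them when $E$ borders exactly three triangles. No side then pays more than its load.
\end{proof}

The convention at the end of this proof is in force from now on.

\subsection{Faces that are not tame}

\begin{proposition}\label{equators}
Every equator has final total at least $6$.
\end{proposition}

\begin{proof}
An equator $E$ starts with $4$ and never pays. If it has a negative side, it has two by Proposition~\ref{parity}, and Rule 1 suffices. So assume $E$ is plain. The face across each of its edges is a triangle or is large. If at least two are large, Rule 2 suffices.

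Suppose $u,u'$ are adjacent tips with $F_u,F_{u'}$ tame, and let $t'$ be the third vertex of the triangle on $uu'$. The corners of $F_u$ and $F_{u'}$ at $t'$ are not both marked. Hence
\begin{equation}\label{portexists}
\text{there is a port at $u$ or $u'$ pointing to a corner at $t'$.}
\end{equation}

If exactly one of the four faces is large, it pays $1$, and $E$ has two adjacent tips. If one has a wild face, Rule 3 gives a second unit. Otherwise \eqref{portexists} gives a port, and Rule 3 or Rule 4 gives a second unit.

Finally suppose all four vertices are tips. If two have wild faces, Rule 3 suffices. If exactly one does, it pays $1$ by Rule 3, and \eqref{portexists} gives a further unit as before. If none does, applying \eqref{portexists} to all four triangles shows that all four tips carry ports. Rule 4(a) associates an active port to each idle one, and this association is injective. So at least two ports are active.
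\end{proof}

\begin{proposition}\label{others}
Every face without hubs has final total at least $6$. Every wild face has final total at least $0$.
\end{proposition}

\begin{proof}
A wild face can make each Rule 3 payment from the straight corner at the tip, and its loads stay nonnegative. Triangles and diamonds never pay, and equators were treated above.

A pentagon starts with at least $6$. If one of its flips has load $2$ it starts with at least $7$, and if both do it starts with $8$. So it can afford all payments from flips. If it pays under Rule 4(c), then the side between its straight corners is negative and receives $1$, which covers one such payment. If it makes two such payments, both shoulders are spare. It then starts with at least $7$, and its flips pay nothing by Proposition~\ref{bookkeeping}(ii).

In a large face without hubs, all corners have weight at least $1$. Divide the weight of each straight corner between its sides as well. Every side then carries at least $1$, and still does after paying $1$ from a load of $2$. The only other possible payment is Rule 4(c). It leaves $\frac12$ on $tw$. The negative side $wm$ has final load at least $1$ and also carries $\frac12$ from $w$, which makes up the difference. So the final total is at least the length of the face, which is at least $6$.
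\end{proof}

\section{Tame faces}\label{tame}

Fix a tame face $F$ with $k$ windows, $s$ straight corners, $b$ negative sides and $a$ active ports. Call straight corners and negative sides {\it features}. Let $\sigma$ be the sum of the final loads, less $1$ for each negative side. By Proposition~\ref{bookkeeping}, each side contributes a nonnegative amount to $\sigma$. The final total of $F$ is $s+b+\sigma-a$.

\begin{proposition}\label{tameprop}
One has $s+b+\sigma-a\ge 6$.
\end{proposition}

We will repeatedly use the following consequence of the rules. An {\it unmarked} bent corner of weight $2$ leaves final load at least $1$ on each of its positive sides, unless that side pays under Rule 4(c) or makes a double payment. In both exceptions, the side's other end lies on a negative side.

Since $s+b$ is even, the proof divides into two parts.

\subsection{Faces with at most four features}

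\begin{proof}[Proof of Proposition~\ref{tameprop} when $s+b\le4$]
Every core has a negative side, so Proposition~\ref{parity} forces $s=b=2$, and each sign of the octant changes exactly twice.

No straight corner has a negative side. Otherwise the two changes on the axis of $\tau$ would be consecutive, and one label on that axis would not occur on $F$. Hence both negative sides are flips, all windows have type II or IV, and $F$ pays nothing under Rule 4(c). We must show $\sigma\ge 2+a$.

\vskip.05in
\noindent{\sf Case 1: the flips share a corner.}
There is a single window, of type II, and the flips are $p_1p_2$ and $p_2p_3$. The sign on the $z$-axis changes at $p_1p_2$ and at $p_4$, so the second straight corner lies on the $z$-axis. Thus $p_1,p_6$ are bent and $a=0$.

The corner after $p_6$ has label $\bx$, so it is bent and unmarked. Its neighbors have labels $\by,\bz$, so neither is on a flip. It therefore has weight $2$, and leaves load at least $1$ on both its sides. Hence $\sigma\ge2$.

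\vskip.05in
\noindent{\sf Case 2: the flips share no corner.}
By Proposition~\ref{bookkeeping}(iii), there is no double payment. We reserve one unit of $\sigma$ for each flip, on the adjacent positive sides. For a braid, take $\frac12$ from the outer share of each end. For any other flip, take $1$ on the outer side of a twisted end. Rule 4(b) does not remove that end's share, and Rule 2 leaves load $1$.

This reserves two units, unless a side paying under Rule 2 joins the two flips. In that event there is a single window, of type II, and this side is $p_1p_2$. The far end of the second flip lies on the $z$-axis, so it is not $p_6$ and is unmarked. It is not on a braid, so it has weight $2$. Reserve the second unit on its outer side instead.

It remains to pay for an active port. There is then a single window, of type II, the straight corners are $p_4$ and the port, and $a=1$. If the port points to a corner that is not on a flip, that corner has weight $2$, and its share toward the port is unreserved. So suppose that it points to an end of the second flip.

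If the port is $p_1$, the labels, read from $p_6$ through $p_1$ and onward, are
$$
\by\,\bz\,\bx\,z\,y\,x\ \ \by\,\bz\,\bx\,\by\cdots.
$$
The second $\bx$ is unmarked, and the side following it provides an unreserved unit.

If the port is $p_6$, the labels are
$$
x\,y\,z\,\bx\,\bz\,\by\ \ z\ (x\,y\,z)^j
$$
for some $j\ge0$. For $j\ge1$, a side $yz$ in the final part provides an unreserved unit. For $j=0$ the face has type $A$, so the active port points to a spare corner. By Proposition~\ref{bookkeeping}(ii), the flip from this corner to $p_1$ pays nothing. If $p_1$ is twisted, this flip contributes $1$ to $\sigma$. If $p_1$ is ordinary, the flip contributes at least $\frac12$, and a further $\frac12$ of the spare corner's outer share is unreserved.
\end{proof}

\subsection{Faces with at least six features}

\begin{lemma}\label{braids}
Each end of a maximal run of consecutive braids in $F$ contributes $\frac12$ to $\sigma$. These contributions are disjoint, and use no share of a corner of weight $2$ on a positive side.
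\end{lemma}

\begin{proof}
Braids never pay. If the end has weight $2$, use the excess $\frac12$ that it places on its braid.

If it has weight $1$, consider its other side. When that side is positive, use its share $\frac12$, which no rule removes. When that side is negative and leads to a bent corner, it has load $\frac32$ and does not pay. When it is negative and leads to a straight corner, Rule 1 raises its load from $\frac12$ to $\frac32$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tameprop} when $s+b\ge6$]
A port pointing to a corner of weight $2$ is paid for by that corner's share toward the port, which no other rule removes. Call the remaining active ports {\it hard}, and let $h$ be their number. A hard port points to a straight corner, or to an end of a run of braids having weight $1$. We are done if $s+b\ge6+h$, so assume $h\ge1$.

Each core contains at least two features, and ports are features outside the cores. This disposes of $k\ge3$.

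If $k=2$, each hard port is next to a further feature outside the cores, which serves at most two ports. Hence $s+b\ge4+h+\lceil h/2\rceil$. Since $s+b$ is even, only $h=1$ and $s+b=6$ remains. Then both cores have type II with exactly two features, and by parity the port points to a straight corner. Each core changes all three signs of the octant, while the two neighboring straight corners together change exactly two. This is impossible on a closed walk.

So $k=1$ and $h\le2$, and we may assume $s+b=6$. Call the sequence of unmarked corners the {\it gap}.

\vskip.05in
\noindent{\sf Case 1: no hard port points to a straight corner.}
Lemma~\ref{braids} pays for every hard port, unless two of them point to the ends of the same run. In that event $p_1,p_6$ are straight and the run fills the gap.

As $s$ is even, the window does not have type II. Its core therefore has at least three features, and the run is a single braid. The two labels in the gap are the antipodes of those of $p_5$ and $p_2$. In types I and IV these lie on the same axis, which is impossible. In type III they are $z,\by$, whereas positivity of both sides at $p_6$ forces them to be $z,y$.

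\vskip.05in
\noindent{\sf Case 2: some hard port points to a straight corner.}
Here $(s,b)=(2,4)$ in type I, and $(s,b)=(4,2)$ otherwise. So outside the core there is at most one negative side, and there are at most three straight corners.

First suppose that $a=1$, and read the window toward the port, so that it ends with labels $p,q$. The gap begins with a straight corner $\bar p$, followed by the label $\bar q$. If this $\bar q$ begins the window, then $F$ has type $B$ and the port is idle, a contradiction. If it is a second straight corner of the gap, it is followed by $p$, which cannot begin the window and must be bent. In all cases the gap contains a bent corner $r$.

If $r$ has weight $1$, Lemma~\ref{braids} gives $\sigma\ge1$. If $r$ has weight $2$, it has a positive side whose other end is on no negative side, because only one side outside the core can be negative. This side keeps load at least $1$, so again $\sigma\ge1$.

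Now suppose that $a=2$. Then the window has type II, and the gap has exactly one straight corner. Read from $p_6$ to $p_1$, the gap begins with $z$ and ends with $\by$.
\begin{itemize}
\item If this $z$ is straight, the bent corners of the gap run from $y$ to $\by$.
\item If this $\by$ is straight, they begin $z,x$ and end with $\bx$.
\end{itemize}
Consecutive bent corners cycle through the three axes, so in both cases there are at least four of them. At least two of the sides between them are positive. These sides have unmarked bent ends, so each keeps load at least $1$. Hence $\sigma\ge2$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

We can now prove the two results from the Introduction.

\vskip.1in
\noindent{\bf Theorem~\ref{main}.}
{\it If a cover of $K_{1,2,2,2}$ is cellularly embedded in a closed surface $\Sigma$, then it has at least $\chi(\Sigma)$ broken hubs.}

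\begin{proof}
Use the final totals in \eqref{curvature}. By Propositions~\ref{others} and \ref{tameprop}, the term for a face $F$ is nonpositive unless $F$ is a wild disc, in which case it is at most $6$. So there are at least $\chi(\Sigma)$ wild discs, and each contains a broken hub.
\end{proof}

\begin{example}
For the torus embedding in the Introduction, every vertex of $H$ is twisted. The faces are two triangles, three equators, and a hexagon of weight $12$ forming a window of type I. Rule 1 moves one unit across each edge of the hexagon, after which every face has total exactly $6$.
\end{example}

\begin{lemma}\label{facial}
If a connected cover $G$ of $K$ is embedded in the sphere, then every $3$-cycle of $G$ bounds a face of $G$.
\end{lemma}

\begin{proof}
Let $D$ be an open disc bounded by a $3$-cycle $C$. Deleting the image of $C$ from $K$ leaves a connected graph on four vertices. So these four vertices have the same number $n$ of lifts in $D$.

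Let $v$ lie on $C$, and let $n_v$ count the vertices in $D$ with the same image as $v$. Given an edge at $v$ outside $C$, count the lifts of its image that meet $D$. This shows that $n-n_v$ equals $1$ if the edge enters $D$, and $0$ otherwise. Hence all edges at $v$ outside $C$ lie on the same side of $C$.

If both sides of $C$ contained edges, one side would therefore be attached at a single vertex of $C$, which would be a cut vertex. This is impossible: any two edges at a vertex of $K$ lie on a common cycle, and lifting this cycle shows the same for $G$.
\end{proof}

\noindent{\bf Theorem~\ref{planar}.}
{\it In any planar cover of $K_{1,2,2,2}$, at least two hubs have disconnected neighborhoods.}

\begin{proof}
Embed one component in the sphere. By Theorem~\ref{main} it has two broken hubs. By Lemma~\ref{facial}, the six neighbors of a broken hub span at most four edges, so they induce a disconnected graph.
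\end{proof}

\begin{remark}
Negami's conjecture would follow if every wild disc could also be given total at least $6$. The rules above do not achieve this. For instance, consider a face with boundary $x\,y\,z\,x\,y\,\bx\,\bz\,\by$ whose six bent corners are marked. If the corner $\bz$ is twisted and the other bent corners are ordinary, its total weight is only $4$. Its hub has a neighborhood consisting of two paths on three vertices. We have not been able to compensate for all faces of this kind.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ANP1}
D.Y.B. Annor, Y. Nikolayevsky, and M.S. Payne,
$K_{1,2,2,2}$ has no $n$-fold planar cover graph for $n<14$,
{\it Graphs Combin.} {\bf 41} (2025), Paper No. 126.

\bibitem{ANP2}
D.Y.B. Annor, Y. Nikolayevsky, and M.S. Payne,
Three theorems on Negami's planar cover conjecture,
{\tt arXiv:2412.19560}.

\bibitem{Archdeacon}
D. Archdeacon,
Two graphs without planar covers,
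{\it J. Graph Theory} {\bf 41} (2002), 318--326.

\bibitem{AR}
D. Archdeacon and R.B. Richter,
On the parity of planar covers,
{\it J. Graph Theory} {\bf 14} (1990), 199--204.

\bibitem{Hlineny}
P. Hlin\v{e}n\'y,
Another two graphs with no planar covers,
{\it J. Graph Theory} {\bf 37} (2001), 227--242.

\bibitem{Survey}
P. Hlin\v{e}n\'y,
20 years of Negami's planar cover conjecture,
{\it Graphs Combin.} {\bf 26} (2010), 525--536.

\bibitem{Negami}
S. Negami,
The spherical genus and virtually planar graphs,
{\it Discrete Math.} {\bf 70} (1988), 159--168.

\bibitem{RY}
Y. Rieck and Y. Yamashita,
Finite planar emulators for $K_{4,5}-4K_2$ and $K_{1,2,2,2}$ and Fellows' conjecture,
{\tt arXiv:0812.3700}.

\bibitem{Zaslavsky}
T. Zaslavsky,
Signed graphs,
{\it Discrete Appl. Math.} {\bf 4} (1982), 47--74.

\end{thebibliography}

\end{document}
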